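# Classifying the pseudo-distributive laws for polycategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner exhibited symmetric polycategories as monads in the two-sided Kleisli bicategory of a pseudo-distributive law on profunctors. We find all laws of this kind over an arbitrary base of enrichment $\mathcal V$. They form a category equivalent to that of objects $M\in\mathcal V$ with an involution $\tau$ such that the symmetry of $M\otimes M$ is $1\otimes\tau$. The corresponding monads are properads in which each loop of a composite is weighted by $M$, and $M=0$ gives enriched polycategories. We also show that symmetry is essential: there is no such law for planar polycategories over any non-trivial base, nor for braided ones over $\mathbf{Set}$.

## 1 Introduction

Maps in a polycategory [10] have several inputs and outputs, and compose along trees. Garner [4] explained this rule by constructing a pseudo-distributive law $\delta$ between the pseudocomonad and pseudomonad structures of the free symmetric monoidal category construction $S$ on profunctors. His theorem identifies symmetric polycategories with monads on discrete objects of the two-sided Kleisli bicategory $Kl(\delta)$.

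Three choices enter this description: the base $\mathbf{Set}$, the law $\delta$, and the arities $S$. We allow all three to vary. Over any complete and cocomplete symmetric monoidal closed category, we show that a law for $S$ is determined by its value on a pair of parallel edges, and we find exactly which values occur. We also determine the morphisms between laws and the monads for each law (Theorem 19). Over abelian groups, for example, there is a proper class of laws. The arities, by contrast, are rigid. If they are given by reduced operads in $\mathbf{Cat}$ with binary operations, then over $\mathbf{Set}$ and many other bases a law exists only when both are equivalent to $S$ (Theorem 20). Thus the enriched version anticipated in the introduction of [4] holds, while the non-symmetric version mentioned there fails.

Several ingredients have precedents. Composition products for trees and for connected graphs are due to Gan [3] and Vallette [11]; Stoll [9] treats the latter over general pointed bases. Twisting graph compositions by a cocycle, and the cocycle $\det H_1$ in particular, are due to Getzler and Kapranov [6]. Our construction adapts theirs to non-invertible objects, and the main point is that it accounts for every law. The objects which occur with $\tau=1$ are called *symtrivial* by Brandenburg [1]. Zwart and Marsden [13] used nullary operations to rule out distributive laws between monads on sets. Koslowski [8] approaches planar polycategories through spans; our negative result concerns laws on profunctors, and we do not examine his axioms.

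In Section 2, we introduce the twisted properads which will appear as monads. In Section 3, we reduce an arbitrary law to data indexed by bipartite graphs. This step corresponds to the use of double clubs [5] in [4], but assumes no cartesianness. An argument in the style of Eckmann and Hilton [2] then forces symmetry. In Section 4, we classify the graph data and deduce the theorems. An Appendix recalls the axioms for a law.

## 2 Polycategories and twisted properads

### 2.1 Arities

Fix a complete and cocomplete symmetric monoidal closed category $\mathcal V$, with unit $I$, symmetry $\sigma$ and initial object $0$. A coproduct is $0$ only if all its summands are, since a product of sets is a singleton only if all its factors are.

We write $\mathbf{Mod}$ for the bicategory of small $\mathcal V$-categories, in which a map $F\colon C\nrightarrow C'$ is a $\mathcal V$-functor $C'^{\mathrm{op}}\otimes C\to\mathcal V$. A $\mathcal V$-functor $f$ induces adjoint profunctors $f_*\dashv f^*$. Ordinary categories are regarded as free $\mathcal V$-categories, and finite sets are taken from a fixed small universe.

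A **collection** is a functor $K$ from finite sets and bijections to $\mathbf{Cat}$. It determines a homomorphism $T_K\colon\mathbf{Mod}\to\mathbf{Mod}$. Objects of $T_KC$ are triples $(E,k,c)$ with $k\in K(E)$ and $c\colon E\to\operatorname{ob}C$, and

$$T_KF\big((E',k',c');(E,k,c)\big)=\sum_{\beta\colon E'\cong E}K(E)(\beta k',k)\cdot\bigotimes_{e\in E'}F(c'_e;c_{\beta e}).\tag{1}$$

Taking $F$ to be the identity gives the homs of $T_KC$. Regrouping gives $T_KT_L\simeq T_{K\circ L}$. Here an object of $(K\circ L)(E)$ is a map $E\to B$ with labels in $K(B)$ and in $L(E_b)$ for each fibre $E_b$. A morphism is a bijection of the sets $B$ under $E$, together with morphisms of labels.

If $P$ is a symmetric operad in $\mathbf{Cat}$, its unit $\eta$ and composition $\mu$ make $T_P$ a pseudomonad, via $\eta_*,\mu_*$, and a pseudocomonad, via $\epsilon=\eta^*$, $\Delta=\mu^*$. We call $P$ **reduced** if $P(0)$ and $P(1)$ are terminal. Up to equivalence, the terminal operad gives $S$, the operad of linear orders gives free monoidal categories, and the operad of coloured braids gives free braided monoidal categories. All three are reduced.

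**Definition 1.** A **law for $(P,Q)$** is a pseudo-distributive law $\delta\colon T_PT_Q\Rightarrow T_QT_P$ of the pseudocomonad $T_P$ over the pseudomonad $T_Q$. A **morphism** of laws is a modification commuting with $\bar\eta,\bar\epsilon,\bar\mu,\bar\Delta$. When $T_P=T_Q=S$, we write $\mathbf{Law}(\mathcal V)$ for the resulting category.

For $\delta\in\mathbf{Law}(\mathcal V)$, the bicategory $Kl(\delta)$ of [4] has hom-categories $\mathbf{Mod}(SX,SY)$ and identities $\eta\circ\epsilon$. The composite of $F$ and $F'$ is $\mu\circ SF'\circ\delta\circ SF\circ\Delta$.

### 2.2 Loop weights

**Definition 2.** A **loop weight** is an object $M\in\mathcal V$ with a map $\tau\colon M\to M$ such that
$$\tau^2=1\qquad\text{and}\qquad\sigma_{M,M}=1\otimes\tau.$$
A **morphism** of loop weights is a map commuting with the involutions.

**Proposition 3.** *A loop weight determines objects $M^H$, functorial in isomorphisms of finite-dimensional real vector spaces $H$, with $M^0=I$. Each exact sequence $0\to H'\to H\to H''\to0$ gives a natural isomorphism $M^H\cong M^{H''}\otimes M^{H'}$. These are associative with respect to filtrations, and the two isomorphisms attached to a direct sum differ by the symmetry.*

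*Proof.* Conjugating $\sigma=1\otimes\tau$ by $\sigma$ gives $\sigma=\tau\otimes1$. So for $n\ge1$, applying $\tau$ to any one factor of $M^{\otimes n}$ gives the same involution $\tau_n$. Odd permutations act as $\tau_n$, and even ones act trivially.

Let $M^H$ be an object with isomorphisms $\iota_b\colon M^H\to M^{\otimes\dim H}$, one for each ordered basis $b$, which agree for equally oriented bases and differ by $\tau_{\dim H}$ otherwise. For an exact sequence, concatenate a lifted basis of $H''$ with a basis of $H'$. The resulting isomorphism is independent of the choices, since reversing either orientation changes both sides by $\tau_{\dim H}$. Associativity is that of concatenation. For a direct sum, exchanging the two blocks reverses the orientation exactly when it is an odd permutation. ∎

A **network** over a set $X$ is a finite connected directed graph without directed cycles, having input and output legs, with edges and legs coloured by $X$. We allow a single wire without vertices. Write $\partial N$ for the inputs and outputs of $N$, $\partial v$ for those of a vertex, and $H(N)=H_1(N;\mathbb R)$. Substituting networks $N_v$ for the vertices of $N$ gives a network $N'$ and an exact sequence

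$$0\to\bigoplus_vH(N_v)\to H(N')\to H(N)\to0.\tag{2}$$

**Definition 4.** An **$M$-properad** with object set $X$ is a profunctor $F\colon SX\nrightarrow SX$ with maps
$$\gamma_N\colon M^{H(N)}\otimes\bigotimes_vF(\partial v)\to F(\partial N)$$
for all networks $N$ over $X$, such that:

- $\gamma_N$ is natural in isomorphisms of $N$;
- $\gamma_N$ is the identity when $N$ has one vertex;
- $\gamma_{N'}=\gamma_N\circ(1\otimes\bigotimes_v\gamma_{N_v})$ under the isomorphism induced by (2).

For $(M,\tau)=(I,1)$, this is the unbiased definition of a coloured properad in $\mathcal V$. For $M=0$, only trees contribute, and it is the unbiased definition of a coloured dioperad, that is, a symmetric $\mathcal V$-polycategory. These unbiased definitions are equivalent to the usual ones by units and binary compositions [12]; see also [7].

## 3 Reducing a pseudo-distributive law to graphs

### 3.1 Coefficients

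Let $\alpha\colon T_K\Rightarrow T_L$ be any pseudonatural transformation. Regard a finite set $E$ as a discrete category. For $k\in K(E)$ and $X\colon E\nrightarrow C$, put
$$\langle k,X\rangle=T_KX\big(-;(E,k,\mathrm{id})\big).$$
Thus $\langle k,c_*\rangle$ is the presheaf represented by $(E,k,c)$. For $v\in\mathcal V$ and $e\in E$, let $v_e\colon E\nrightarrow E$ be the diagonal profunctor with entry $v$ at $e$ and $I$ elsewhere.

**Proposition 5.** *The presheaf $a=\alpha_E(-;(E,k,\mathrm{id}))$ vanishes at $y=(E',l,j)$ unless $j\colon E'\to E$ is bijective.*

*Proof.* Pseudonaturality gives $\alpha_C\circ\langle k,X\rangle\cong T_LX\circ a$. If $j$ misses $e$, take $X=0_e$. The left side is $0$, and the right side has value $a(y)$ at $y$.

If $j$ takes the value $e$ at least twice, let $\pi\colon E^+\to E$ be obtained by doubling $e$, and let $i_1,i_2$ be its two sections. Since $\langle k,\pi^*\rangle\cong\langle k,i_{1*}\rangle+\langle k,i_{2*}\rangle$, we have
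$$T_L\pi^*\circ a\cong T_Li_{1*}\circ a+T_Li_{2*}\circ a.$$
Evaluate at a lift of $y$ which uses both copies of $e$. The left side is $a(y)$, and the right side is $0$. ∎

The **coefficients** of $\alpha$ are the profunctors $\alpha[E]\colon K(E)\nrightarrow L(E)$ given by
$$\alpha[E](l;k)=\alpha_E\big((E,l,\mathrm{id});(E,k,\mathrm{id})\big).$$
Pseudonaturality at bijections makes them equivariant in $E$. By Proposition 5, pseudonaturality at $X$ becomes

$$\alpha_C\circ\langle k,X\rangle\cong\int^{l\in L(E)}\alpha[E](l;k)\otimes\langle l,X\rangle.\tag{3}$$

For $X=v_e$, this amounts to an automorphism $\theta_{e,v}$ of $v\otimes\alpha[E]$. The axioms of pseudonaturality do not require it to be the identity. We call $e$ **untwisted** if $\theta_{e,v}=1$ for all $v$, and we call $\alpha$ **linear** if every element of every $E$ is untwisted. Modifications commute with the $\theta_{e,v}$, and the transformations $\eta,\mu,\epsilon,\Delta$ are linear.

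**Proposition 6.** *Taking coefficients is an equivalence from linear transformations $T_K\Rightarrow T_L$ and modifications to equivariant families of profunctors $K(E)\nrightarrow L(E)$.*

*Proof.* Given a family $a$, define
$$\hat a_C\big((E',l,c');(E,k,c)\big)=\sum_{\beta\colon E'\cong E}a[E](\beta l;k)\otimes\bigotimes_{e\in E'}C(c'_e,c_{\beta e}).$$
By the Yoneda lemma, both $\hat a\circ T_KF$ and $T_LF\circ\hat a$ are given by this formula with $F$ in place of the homs of $C$. This makes $\hat a$ a linear transformation with coefficients $a$, functorially in $a$. By (3) with $X=c_*$, a modification is determined by its coefficients. It remains to show that a linear $\alpha$ with coefficients $a$ is isomorphic to $\hat a$.

Comparing (3) for $\alpha$ and $\hat a$ gives isomorphisms
$$\xi_{k,X}\colon\alpha_C\circ\langle k,X\rangle\cong\hat a_C\circ\langle k,X\rangle.$$
By the axioms of pseudonaturality, these are natural in $k$ and $X$, equivariant in $E$, and compatible with postcomposition of $X$ by any profunctor. By linearity, they are also compatible with tensoring any $X(-;e)$ by an object of $\mathcal V$.

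Now take $X=c_*$. The homs of $T_KC$ act on representables through bijections, morphisms of $K(E)$, and the maps $C(c_e,c'_e)\otimes C(-,c_e)\to C(-,c'_e)$. Hence the $\xi_{k,c_*}$ form a $\mathcal V$-natural isomorphism $\xi_C\colon\alpha_C\cong\hat a_C$. For general $X$ we have
$$\langle k,X\rangle\cong\int^{c}\bigotimes_eX(c_e;e)\otimes\langle k,c_*\rangle,$$
and the same compatibilities show that $\xi_C\circ\langle k,X\rangle$ and $\xi_{k,X}$ agree on each coprojection. So they are equal, and compatibility with postcomposition says that $\xi$ is a modification. ∎

**Proposition 7.** *For arbitrary pseudonatural transformations, coefficients obey the following rules.*

1. *The coefficients of a composite are the composites of the coefficients, and the $\theta_{e,v}$ multiply.*
2. *Over a map $E\to R$, the coefficient of $T_P\alpha$ is the tensor product of the $\alpha[E_r]$ with the hom of $P(R)$. The map $\theta_{e,v}$ acts on the factor containing $e$.*
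3. *Over a map $s\colon E\to A$, the coefficient of $\alpha T_P$ is the tensor product of $\alpha[A]$ with the homs of the $P(E_a)$. The map $\theta_{e,v}$ acts as $\theta_{s(e),v}$.*

*In rules 2 and 3, one sums over the bijections under $E$ between the source and target copies of $R$, respectively $A$. For linear transformations, interchange cells act on coefficients by the symmetry of $\mathcal V$.*

*Proof.* Rules 1 and 2 follow from (1) and (3). For rule 3, apply (3) to the functor $c\colon A\to T_PE$ which picks out the labelled fibres of $s$, and use $T_P(v_e)\circ c_*\cong c_*\circ v_{s(e)}$. All the $\mathcal V$-categories here are free, so ordinary naturality of (3) suffices. The last assertion is read off from the formula for $\hat a$. ∎

### 3.2 Graphs

From now on a **graph** is a span of finite sets $G=(A\xleftarrow{s}E\xrightarrow{t}B)$, with **left vertices** $A$, **right vertices** $B$ and set of components $\pi_0G$. Connected graphs are non-empty. A **leaf** is a vertex of valence one. We call $G$ a **left star** if $|A|=1$ and $t$ is bijective, and define **right stars** symmetrically. An isolated vertex is a star, and a single edge is a star of both kinds.

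Let $\delta$ be a law for reduced operads $(P,Q)$. A **labelling** of $G$ consists of objects $p_a\in P(E_a)$ and $q_b\in Q(E_b)$ at its vertices. The coefficients of $\delta$ assign to each labelled graph a functor
$$D(G)\colon Q(A)^{\mathrm{op}}\times P(B)\to\mathcal V,$$
functorially in labels and in isomorphisms of graphs. We call $G$ **null** if $D(G)=0$ for all labellings. By Proposition 7, the cells $\bar\eta$ and $\bar\Delta$ say the following.

**(U)** If $t$ is bijective, then $G$ is null unless it is a left star. In that case $D(G)$ is represented by the label of the left vertex.

**(S)** Let $u\colon A\to A'$ be any map, with labels $p_{a'}\in P(u^{-1}a')$, and give $uG=(A'\leftarrow E\to B)$ the composite labels. Then
$$D(uG)\cong\sum_R\ \mu_!\int^{(q_r)}D(A'\leftarrow A\to R)\otimes\bigotimes_{r\in R}D(G_r)(q_r,-).$$

Here $R$ runs over the partitions of $\pi_0G$, and $G_r=(A_r\leftarrow E_r\to B_r)$ is the union of the components in the block $r$. The **outer graph** $A'\leftarrow A\to R$ is labelled by the $p_{a'}$ and the $q_r\in Q(A_r)$. The functor $\mu_!$ is left Kan extension along the composition $P(R)\times\prod_rP(B_r)\to P(B)$; it preserves representables and does not change colimits.

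[Proposition 7 first gives a colimit over all cospans $A\to R\leftarrow B$ under $E$. Those with an empty $G_r$ contribute nothing, by (U). The others have no non-trivial automorphisms and correspond to partitions.]

The cells $\bar\epsilon$ and $\bar\mu$ give the **dual** statements, in which left and right are exchanged, as are $P^{\mathrm{op}}$ and $Q$.

Two instances of (S) will recur. To **split** a left vertex is to write $G=uG'$, where $G'$ has one leaf for each edge at that vertex and is otherwise unchanged. Every labelling of $G$ arises in this way. Secondly, a map $L\to A$ gives a graph $G+L=(A\leftarrow E+L\to B+L)$ with new right leaves. It is the outer graph of the finest partition for

$$G_0=(E+L\leftarrow E\to B),\qquad u_0\colon E+L\to A,\qquad u_0G_0=G.\tag{4}$$

The components of $G_0$ are stars, so the corresponding summand of $D(G)$ is $\mu_!D(G+L)$.

### 3.3 Connectedness and symmetry

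In this subsection we assume that $P(2)$ and $Q(2)$ are non-empty, and that

$(*)$ *either $0$ is a strict initial object of $\mathcal V$, or all the categories $P(E)$ and $Q(E)$ are discrete.*

The first alternative holds for every cartesian closed $\mathcal V$. The second holds for symmetric and for planar arities. In either case, $D(G)$ vanishes if its colimit does.

**Proposition 8.** *Every graph which is not connected is null.*

*Proof.* The empty graph is null by (U). By (4) and $(*)$, adding right leaves to a null graph gives a null graph; dually for left leaves.

Let $K$ consist of one isolated left vertex and $k\ge1$ isolated right vertices. Take its disjoint union with an edge, and let $u$ identify the two left vertices. The result is null by the dual of (U). For the partition into $K$ and the edge, the outer graph is a left star, so this summand has the same colimit as $D(K)$. Thus $K$ is null. Adding leaves, so is the union of an isolated left vertex with any non-empty family of right stars.

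For non-empty $G$ and the inclusion $u\colon A\to A+1$, every outer graph has this last form. So the union of $G$ with an isolated left vertex is null. Adding leaves, so is its union with any left star, and dually with any right star.

Now let $G$ have at least two components, and induct on the number of left vertices which are not leaves. If there is at most one, some component is a right star, and we are done. Otherwise split one of them. By induction, only the finest partition can contribute to (S). Its outer graph is disconnected and has just one left vertex which is not a leaf, so it is null. ∎

Thus only $R=\pi_0G$ contributes to (S).

**Proposition 9.** *For every $E$, the canonical $\mathcal V$-functors from $P(E)$ and $Q(E)$ to the unit $\mathcal V$-category are equivalences.*

*Proof.* Write $\overline D(G)\colon P(B)\to\mathcal V$ for the colimit of $D(G)$ over $Q(A)^{\mathrm{op}}$. Take a left star labelled by $p$, and form a tree $Z$ by attaching a left leaf to one of its right vertices. The dual of (4) shows that $\overline D(Z)$ is represented by $p$, naturally in $p$ and in the label of the bivalent right vertex.

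Now let $W$ have two left vertices, labelled by $p_1\in P(\{x\}+L_1)$ and $p_2\in P(\{y\}+L_2)$. The edges $x,y$ end at a common right vertex $b$, with a fixed label, and the other edges end at leaves. Split the first left vertex. The components are then single edges and a tree of type $Z$ labelled by $p_2$. The outer graph is of type $Z$, labelled by $p_1$. So (S) shows that $\overline D(W)$ is represented by $p_1\circ_xp_2$. Splitting the second vertex instead, and applying the Yoneda lemma, we obtain
$$p_1\circ_xp_2\cong p_2\circ_yp_1$$
in the $\mathcal V$-category $P(\{b\}+L_1+L_2)$, naturally in $p_1,p_2$. On each side the remaining input $y$ or $x$ is named $b$.

Take $|L_1|=1$, fix $p_1$, and substitute the nullary operation at $b$. As $P(1)$ is terminal, the right side becomes $p_2$, with $y$ renamed. The left side depends only on the image of $p_2$ in $P(L_2)$. So the identity of $P(n+1)$ is isomorphic to a $\mathcal V$-functor which factors through $P(n)$. By induction it is isomorphic to a constant functor, which proves the claim for $P$. The argument for $Q$ is dual. ∎

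### 3.4 (PDA1)–(PDA10)

We now take $T_P=T_Q=S$, with $\mathcal V$ arbitrary, so that $D(G)$ is an object of $\mathcal V$. Write $[G]$ for the tensor product of the values of $D$ on the components of $G$. For $u\colon A\to A'$ and $w\colon B\to B'$, put
$$Gw=(A\leftarrow E\to B'),\quad u/G=(A'\leftarrow A\to\pi_0G),\quad G/w=(\pi_0G\leftarrow B\to B').$$
The cells $\bar\eta,\bar\epsilon$ trivialise $D$ on left and right stars, that is, identify it with $I$. The cells $\bar\Delta$ and $\bar\mu^{-1}$ give isomorphisms
$$\lambda(u,G)\colon[uG]\to[u/G]\otimes[G],\qquad\rho(G,w)\colon[Gw]\to[G/w]\otimes[G].$$
These are defined when $uG$, respectively $Gw$, is connected, and extended by tensoring over components. In particular, (4) gives a **leaf isomorphism**
$$\ell_L=\lambda(u_0,G_0)\colon[G]\to[G+L].$$
Dually there is an isomorphism $r_K$ which adds left leaves along a map $K\to B$.

Let $C_2$ be the graph with two vertices and two parallel edges. A **merge** is a surjection which identifies exactly one pair of distinct elements. If $u$ merges $x$ and $y$, then $u/G$ is a forest when $x,y$ lie in different components of $G$. Otherwise it consists of stars and a copy of $C_2$, with edges $x,y$, to which leaves have been added. To **detach** an edge on the left is to move its left end to a new leaf; a merge then recovers the original graph.

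**Proposition 10.** *Every $\delta\in\mathbf{Law}(\mathcal V)$ is linear.*

*Proof.* Edges of stars are untwisted because $\bar\eta,\bar\epsilon$ are modifications. By Proposition 7, $\lambda(u,G)$ carries $\theta_{e,v}$ to the product of $\theta_{s(e),v}$ on $[u/G]$ and $\theta_{e,v}$ on $[G]$; dually for $\rho$. So leaf isomorphisms preserve $\theta_{e,v}$ at the old edges. A tree can be grown from any one of its edges by adding leaves. Hence its edges are untwisted, and its value is isomorphic to $I$.

If an edge ends at a right leaf, detach it on the left. It becomes a component by itself and the outer graph is a tree, so the edge was untwisted. The same holds dually for left leaves.

Next split one left vertex of the four-cycle. This gives a tree, and the outer graph is $C_2$ with a leaf. The two edges at the other left vertex map to the edge of this leaf, so they are untwisted. By symmetry all four edges are untwisted. Since the tree has value $I$, the same splitting now shows that the edges of $C_2$ are untwisted.

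Finally, detach an arbitrary edge of a connected graph on the left. It now meets a leaf, and the outer graph is a tree or $C_2$ with leaves. So this edge too was untwisted. ∎

**Definition 11.** A **cocycle** is a functor $D$ from connected graphs and isomorphisms to $\mathcal V$, with natural trivialisations on left and right stars and natural isomorphisms $\lambda,\rho$ as above, subject to the following axioms.

- **(C1)** The two trivialisations of a single edge agree.
- **(C2)** If one of $u,s,t$ is bijective, then $\lambda(u,G)$ is the identity once stars are trivialised. For bijective $s$, we identify $uG$ with $u/G$. Dually for $\rho$.
- **(C3)** $(\lambda(u',u/G)\otimes1)\circ\lambda(u'u,G)=(1\otimes\lambda(u,G))\circ\lambda(u',uG)$. Dually for $\rho$.
- **(C4)** Let $J=\big(\pi_0(uG)\xleftarrow{\bar u}\pi_0G\xrightarrow{\bar w}\pi_0(Gw)\big)$. Then
$$\big(\lambda(\bar u,G/w)\otimes\lambda(u,G)\big)\circ\rho(uG,w)=\big(\rho(u/G,\bar w)\otimes\rho(G,w)\big)\circ\lambda(u,Gw)$$
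as maps $[uGw]\to[J]\otimes[G/w]\otimes[u/G]\otimes[G]$, after exchanging the middle factors on the right.

A **morphism** of cocycles is a natural transformation commuting with all the data.

Axiom (C2) may be applied separately on each component of $uG$. In particular, $\lambda(u,G)$ is the identity whenever $u$ is injective.

**Proposition 12.** *$\mathbf{Law}(\mathcal V)$ is equivalent to the category of cocycles.*

*Proof.* By Propositions 6, 8 and 10, the transformations underlying laws, and modifications between them, are described by functors on connected graphs and their natural transformations. For any such functor, extended by $0$, both sides of (S) vanish unless $uG$ is connected. So by Propositions 6 and 7, giving the four invertible modifications is the same as giving the trivialisations, $\lambda$ and $\rho$.

Equality of modifications can be tested on coefficients. Applying Proposition 7 to the axioms in the Appendix gives:

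- (PDA1) is (C1);
- (PDA2), (PDA3), (PDA8) are (C2) for $\rho$, with $w$, $t$, $s$ respectively bijective;
- (PDA4), (PDA5), (PDA9) are (C2) for $\lambda$, with $u$, $s$, $t$ respectively bijective;
- (PDA6) and (PDA7) are (C3) for $\rho$ and $\lambda$;
- (PDA10) is (C4), the exchange of factors being the interchange of $\delta$ with itself. ∎

## 4 Classifying the cocycles

### 4.1 The cocycle of a loop weight

Given a cocycle $D$, put $M=D(C_2)$, and let $\tau$ be induced by exchanging the two edges.

**Proposition 13.** *Every loop weight arises in this way from a cocycle $D_M$.*

*Proof.* Let $H(G)$ be the kernel of $(s,t)\colon\mathbb R^E\to\mathbb R^A\oplus\mathbb R^B$, which is the first homology of $G$. Put $D_M(G)=M^{H(G)}$ for connected $G$. By Proposition 3, $[G]\cong M^{H(G)}$ for all $G$. Stars have $H=0$, which gives the trivialisations. The line $H(C_2)$ is negated by exchanging the edges, so we recover $(M,\tau)$.

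The image of $(s,t)$ consists of the pairs with equal images in $\mathbb R^{\pi_0G}$. Hence
$$0\to H(G)\to H(uG)\xrightarrow{\ s\ }H(u/G)\to0$$
is exact. This defines $\lambda$, and $\rho$ is dual. Axioms (C1) and (C2) are immediate. Axiom (C3) is associativity for the filtration $H(G)\subseteq H(uG)\subseteq H(u'uG)$.

For (C4), consider the subspaces $U=H(uG)$ and $W=H(Gw)$ of $Z=H(uGw)$. Their intersection is $H(G)$. The two sides of the axiom are the isomorphisms attached to the filtrations
$$U\cap W\subseteq U\subseteq U+W\subseteq Z\qquad\text{and}\qquad U\cap W\subseteq W\subseteq U+W\subseteq Z.$$
Both identify $U/(U\cap W)$ with $H(u/G)$ by $s$, $W/(U\cap W)$ with $H(G/w)$ by $t$, and $Z/(U+W)$ with $H(J)$ by the map $E\to\pi_0G$. By Proposition 3, they differ by the symmetry of the middle factors. ∎

We write $\delta_M$ for the corresponding law. To prove that there are no others, fix an arbitrary cocycle $D$.

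### 4.2 Pruning leaves

**Proposition 14.** *The leaf isomorphisms satisfy the following identities and their duals.*

1. *For $L\to A$, we have $\lambda(u,G+L)\circ\ell_L=(1\otimes\ell_L)\circ\lambda(u,G)$.*
2. *Let $\tilde G$ be $G$ with a set $L$ of isolated left vertices adjoined, and let $\tilde u\colon A+L\to A'$ extend $u$. Then $\lambda(\tilde u,\tilde G)=(\ell_L\otimes1)\circ\lambda(u,G)$.*
3. *For $L,L'\to A$ and $K\to B$, we have $\ell_{L'}\ell_L=\ell_{L+L'}$ and $\ell_Lr_K=r_K\ell_L$.*

*Proof.* Part 1 is (C3) for the graph $G_0$ of (4) and the maps $E+L\to A\to A'$. Part 2 is (C3) for $G$ and the maps $A\to A+L\to A'$, of which the first is injective. Applying part 2 to $(u_0,G_0)$ gives the first identity of part 3.

For the second, apply (C4) to $G'=(E+L\leftarrow E\to E+K)$, with $u\colon E+L\to A$ and $w\colon E+K\to B$. By (C2), $\lambda(u,G')$ and $\rho(G',w)$ are identities. The remaining maps on the left are $r_K$ followed by $\ell_L$, and those on the right are $\ell_L$ followed by $r_K$. ∎

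To **prune** a leaf is to delete it together with its edge. Pruning leaves and discarding isolated vertices for as long as possible identifies $[G]$ with the value of a graph having neither.

This identification is independent of the order of the steps. Indeed, any two available steps commute, by part 3, unless they prune the two ends of an isolated edge. In that case they give the same trivialisation, by (C1) and (C2). Induction on the size of the graph completes the argument. On stars the identification is the given trivialisation, by (C2).

We now suppress these identifications, so that forests have value $I$. Parts 1 and 2 then say:

$(\dagger)$ *$\lambda(u,G)$ is unchanged by pruning a right leaf of $G$, or by discarding an isolated left vertex of $G$. Dually for $\rho$.*

### 4.3 Deleting edges

If $u$ merges the ordered pair $(x,y)$, then $\lambda(u,G)$ becomes an isomorphism
$$\lambda_{x,y}\colon[uG]\to M\otimes[G]\qquad\text{or}\qquad\lambda_{x,y}\colon[uG]\to[G],$$
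according as the components $\bar x,\bar y\in\pi_0G$ are equal or distinct. In the first case we order the edges of $C_2$ as $(x,y)$, so that $\lambda_{y,x}=(\tau\otimes1)\lambda_{x,y}$. We define $\rho_{z,z'}$ dually, and omit identity tensor factors from composites.

**Proposition 15.** *Let $u$ merge $(x,y)$ and let $w$ merge $(z,z')$. If $\{\bar x,\bar y\}=\{\bar z,\bar z'\}$, order the pairs so that $\bar x=\bar z$. Then the two maps*
$$\lambda_{x,y}\rho_{z,z'},\ \rho_{z,z'}\lambda_{x,y}\colon[uGw]\to M^{\otimes n}\otimes[G]$$
*agree if $n\le1$, and differ by $\sigma_{M,M}$ if $n=2$.*

*Proof.* By (C4), we need only compute $\lambda(\bar u,G/w)$ and its dual. By $(\dagger)$, we may remove from $G/w$ everything except the edges $z,z'$ and their ends.

If $\bar z=\bar z'$, what remains is $C_2$. It has one left vertex, so the restriction of $\bar u$ is injective and $\lambda$ is the identity. If $\bar z\ne\bar z'$, what remains has bijective $s$. By (C2), $\lambda$ is again the identity, with the edges $z,z'$ renamed as the edges $\bar z,\bar z'$ of $J$.

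The same holds dually. Finally, $J$ has a cycle exactly when $\{\bar x,\bar y\}$ and $\{\bar z,\bar z'\}$ are the same two-element set. In that case our convention makes both sides order its edges alike. ∎

Let $e$ be an edge of $G$ with ends $a\in A$ and $b\in B$. Detach it on the left, creating a leaf $x$. Applying $\lambda_{x,a}$ and pruning $x$ gives an isomorphism
$$d_e\colon[G]\to M\otimes[G-e]\qquad\text{or}\qquad d_e\colon[G]\to[G-e],$$
according as $e$ does or does not lie on a cycle. Detaching on the right, with new leaf $z$, gives $d'_e$ from $\rho_{z,b}$ in the same way.

**Proposition 16.**

1. *We have $d_e=d'_e$. If $e$ meets a leaf, this map is the pruning identification.*
2. *Deleting the edges of $G$ in any order gives an isomorphism $[G]\cong M^{\otimes g}$, where $g=\dim H(G)$. Two such isomorphisms differ by a composite of symmetries and instances of $\tau$ which depends only on $G$ and the two orders.*
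3. *$(M,\tau)$ is a loop weight.*

*Proof.* For part 1, detach $e$ at both ends and apply Proposition 15 to $(x,a)$ and $(z,b)$, noting that $\bar x=\bar z$. In each composite the second map is an identity, by $(\dagger)$. So $d_e=d'_e$. If $a$ is a leaf, it becomes isolated on detaching $e$, and $\lambda_{x,a}$ is an identity by $(\dagger)$. The case where $b$ is a leaf is dual.

For part 2, it suffices to exchange consecutive edges $e,f$. Detach $e$ on the left and $f$ on the right. By Proposition 15, part 1 and $(\dagger)$, the maps $d_ed_f$ and $d_fd_e$ agree, differ by $\sigma$, or differ by $\tau$. The last case occurs when a pair must be reordered to meet the convention of Proposition 15. The graph alone determines which case applies.

For part 3, take three parallel edges, and let $d_{ijk}$ be the isomorphism with $M\otimes M$ given by the order $i,j,k$. We list the factors in the order in which they are produced. The preceding comparison gives
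$$d_{jik}=\sigma\,d_{ijk},\qquad d_{ikj}=(1\otimes\tau)\,d_{ijk}.$$
Six alternating exchanges restore the original order, so $\kappa=\sigma(1\otimes\tau)$ satisfies $\kappa^3=1$. But $\kappa^2=\tau\otimes\tau$, and $\tau^2=1$ by functoriality, so $\kappa^4=1$. Hence $\kappa=1$. ∎

**Proposition 17.** *The functor $D\mapsto(M,\tau)$ from cocycles to loop weights is an equivalence.*

*Proof.* It is essentially surjective by Proposition 13. A morphism of cocycles commutes with pruning and with every $d_e$. So it is determined by its component at $C_2$, and the functor is faithful.

For fullness, let $D,D'$ be cocycles and let $f\colon M\to M'$ commute with the involutions. Define $\varphi_G$ to be $f^{\otimes g}$, using the same order of the edges for both cocycles. By Proposition 16(2), this is independent of the order. So $\varphi$ is natural, is multiplicative over components, and commutes with every $d_e$. By Proposition 16(1), it commutes with pruning, and hence with the trivialisations. Its component at $C_2$ is $f$, by (C2).

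We show that $\varphi$ commutes with each $\lambda_{x,y}$, by induction on the number of edges of $G$. If there are none, this follows from (C2). Otherwise detach an edge $e$ on the right and apply Proposition 15. This expresses $\lambda_{x,y}$ for $G$ as a composite of $d_e$ for $uG$, $\lambda_{x,y}$ for $G-e$, possibly $\sigma$ or $\tau$, and $d_e^{-1}$ for $G$. Each of these commutes with $\varphi$.

Thus $\varphi$ commutes with $\lambda(u,-)$ when $u$ is a merge, and also when $u$ is injective. By (C3) and the invertibility of $\lambda$, the maps $u$ with this property are closed under composition. They therefore include all maps of finite sets. Since $d_e=d'_e$, the dual argument applies to $\rho$. ∎

### 4.4 Monads

**Proposition 18.** *Monads on a discrete object $X$ of $Kl(\delta_M)$ are in bijection with $M$-properads with object set $X$.*

*Proof.* An *$n$-level network* has its vertices arranged in $n$ levels, with edges joining consecutive levels, inputs entering the first and outputs leaving the last. Expand the definition of composition in $Kl(\delta_M)(X,X)$. The value of a binary composite at a given boundary is the colimit, over two-level networks $N$ with that boundary, of $M^{H(N)}$ tensored with the values at the vertices. The identity 1-cell has value $I$ on wires and $0$ elsewhere, and the unit constraints are the trivialisations of stars.

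We next identify the associativity constraint. Let $N$ have three levels, joined by graphs $G$ and $G'$ with common vertex set $B$. Let $u\colon B\to\pi_0G$ and $w\colon B\to\pi_0G'$ be the canonical maps. The two bracketings have coefficients $[uG']\otimes[G]$ and $[Gw]\otimes[G']$. The constraint, built from $\bar\Delta$, $\bar\mu$ and pseudonaturality, compares them by mapping both to
$$[\pi_0G\leftarrow B\to\pi_0G']\otimes[G]\otimes[G'],$$
using $\lambda(u,G')$ and $\rho(G,w)$. Identify both coefficients with $M^{H(N)}$ by (2). A cycle has equal flow into and out of each vertex of $B$, so both maps become the isomorphism attached to $H(G)\oplus H(G')\subseteq H(N)$. The constraint is therefore the identity of $M^{H(N)}$.

It follows that an $M$-properad gives a monad. Its multiplication comes from two-level networks and its unit from wires, and the monad axioms are instances of substitution.

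Conversely, the $n$-fold multiplication of a monad defines $\gamma_N$ for $n$-level networks. For a general network, assign levels to the vertices, increasing along edges. Insert a vertex carrying the unit wherever an edge or leg crosses a level, and multiply.

Suppose that no edge of $N$ joins two given consecutive levels. Multiplying those levels first and using the unit laws shows that they may be amalgamated without changing the result. Apart from empty levels, every assignment arises by such amalgamations from a linear order extending the partial order on the vertices. Any two such orders are connected by exchanges of consecutive incomparable vertices, and the two sides of an exchange have a common amalgamation. So $\gamma_N$ is well defined and natural.

It suffices to check substitution at one vertex $v$ at a time. Put $v$ on a level of its own, and expand that level into a set of levels for $N_v$. Multiplying these first gives the required equation, by associativity. If $N_v$ is a wire, use the unit laws instead.

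This construction retains the original multiplication and unit. In the other direction, the substitution axiom shows that every $\gamma_N$ of an $M$-properad is recovered by it. So the two constructions are mutually inverse. ∎

Propositions 12, 17 and 18 together give our main result.

**Theorem 19.** *Let $\mathcal V$ be any complete and cocomplete symmetric monoidal closed category. Evaluation at $C_2$ is an equivalence from $\mathbf{Law}(\mathcal V)$ to the category of pairs $(M,\tau)$ with $\tau^2=1$ and $\sigma_{M,M}=1\otimes\tau$. The law $\delta_M$ corresponding to $(M,\tau)$ has coefficient $M^{H_1(G;\mathbb R)}$ on connected graphs $G$, and $0$ on all others. Monads on a discrete object $X$ of $Kl(\delta_M)$ are precisely the $M$-properads with object set $X$. In particular, symmetric $\mathcal V$-polycategories are the monads for the initial law $\delta_0$.*

Garner's theorem is the case $\mathcal V=\mathbf{Set}$ of the last sentence. The classification is easily made explicit for particular bases.

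- If $\mathcal V$ is cartesian, then $\sigma=1\times\tau$ forces the two projections $M\times M\to M$ to agree. Laws correspond to subterminal objects; for sheaves on a space, to open sets.
- If $\mathcal V$ is a commutative quantale, every element is a loop weight, so $\mathbf{Law}(\mathcal V)\simeq\mathcal V$.
- For chain complexes over a field $k$, the equation $\pm y\otimes x=x\otimes\tau y$ on homogeneous elements forces $\dim M\le1$. Besides $\delta_0$ there is exactly one law for each $d\in\mathbb Z$, given by $M=k[d]$ and $\tau=(-1)^d$.
- For abelian groups, every cyclic group with $\tau=1$ is a loop weight. So is every divisible torsion group with any involution, since then $M\otimes M=0$. There is thus a proper class of non-isomorphic laws.

Finally, we return to general arities.

**Theorem 20.** *Let $P$ and $Q$ be reduced operads in $\mathbf{Cat}$, each with a binary operation, and assume $(*)$. A law for $(P,Q)$ exists if and only if all $P(E)$ and $Q(E)$ are equivalent, by the canonical functors, to the unit $\mathcal V$-category. In that case the laws are classified by Theorem 19. In particular, there is no law for free monoidal categories unless $\mathcal V$ is trivial. There is none for free braided monoidal categories if $\mathcal V$ is cartesian closed and not a preorder.*

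*Proof.* Necessity is Proposition 9. Conversely, the condition makes the canonical maps $T_P\to S$ and $T_Q\to S$ equivalences of pseudocomonads and pseudomonads, along which laws may be transported.

For linear orders, $P(2)$ has a hom-object $0$. So the condition forces $0\cong I$, and $\mathcal V$ is trivial. For braids, $P(2)$ has hom-objects $\mathbb Z\cdot I$. If the codiagonal $\mathbb Z\cdot I\to I$ is invertible, then every diagonal $\mathcal V(X,Y)\to\mathcal V(X,Y)^{\mathbb Z}$ is bijective, and $\mathcal V$ is a preorder. ∎

Over $\mathbf{Set}$, hypothesis $(*)$ is automatic. We do not know whether it can be dropped from Theorem 20 for general $\mathcal V$.

## Appendix: Axioms for a law

We recall the definition from the Appendix of [4], keeping its numbering. Let $(U,\eta,\mu)$ be a pseudomonad and $(T,\epsilon,\Delta)$ a pseudocomonad. A **pseudo-distributive law** is a pseudonatural transformation $\delta\colon TU\Rightarrow UT$ with invertible modifications

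$$\bar\eta\colon\delta\circ T\eta\cong\eta T,\qquad\bar\mu\colon\mu T\circ U\delta\circ\delta U\cong\delta\circ T\mu,$$
$$\bar\epsilon\colon\epsilon U\cong U\epsilon\circ\delta,\qquad\bar\Delta\colon U\Delta\circ\delta\cong\delta T\circ T\delta\circ\Delta U.$$

Each axiom says that two ways of rewriting a composite agree. The table lists the modifications used, in order and up to inversion. Pseudonaturality cells and the constraints of $T$ and $U$ are inserted where needed.

| Axiom | Composite | First rewriting | Second rewriting |
|---|---|---|---|
| (PDA1) | $U\epsilon\circ\delta\circ T\eta$ | $\bar\eta$ | $\bar\epsilon$ |
| (PDA2) | $\delta\circ T\mu\circ T\eta U$ | unit constraint | $\bar\mu,\ \bar\eta U$ |
| (PDA3) | $\delta\circ T\mu\circ TU\eta$ | unit constraint | $\bar\mu,\ U\bar\eta$ |
| (PDA4) | $U\epsilon T\circ U\Delta\circ\delta$ | counit constraint | $\bar\Delta,\ \bar\epsilon T$ |
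| (PDA5) | $UT\epsilon\circ U\Delta\circ\delta$ | counit constraint | $\bar\Delta,\ T\bar\epsilon$ |
| (PDA6) | $\delta\circ T\mu\circ T\mu U$ | $\bar\mu,\ \bar\mu U$ | $\bar\mu,\ U\bar\mu$ |
| (PDA7) | $UT\Delta\circ U\Delta\circ\delta$ | $\bar\Delta,\ T\bar\Delta$ | $\bar\Delta,\ \bar\Delta T$ |
| (PDA8) | $U\epsilon\circ\delta\circ T\mu$ | $\bar\epsilon$ | $\bar\mu,\ U\bar\epsilon,\ \bar\epsilon U$ |
| (PDA9) | $U\Delta\circ\delta\circ T\eta$ | $\bar\eta$ | $\bar\Delta,\ T\bar\eta,\ \bar\eta T$ |
| (PDA10) | $U\Delta\circ\delta\circ T\mu$ | $\bar\mu,\ U\bar\Delta,\ \bar\Delta U$ | $\bar\Delta,\ T\bar\mu,\ \bar\mu T$ |
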